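\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{[\![#1]\!]}
\newcommand{\proofof}[1]{\noindent\underline{Proof of #1.}\par\nopagebreak\noindent}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medskip}

\title{Well-posedness of the Cauchy problem for a nearly elastic granular gas of arbitrary mass in a slab.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.} The Boltzmann equation for freely cooling inelastic hard spheres is considered in a periodic slab, with three-dimensional velocities, a constant restitution coefficient $e$ and no truncation of the kernel. There is an absolute constant $e_0<1$ such that, for $e_0\le e<1$, all continuous, axially symmetric data with sufficient polynomial decay have unique global solutions. No condition links $e$ to the size of the data. In particular, clustering does not lead to collapse in finite time.

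\medskip
{\noindent\small Key words: granular gas, inelastic Boltzmann equation, inelastic collapse, Bony functional.}

\section{Granular gases and the Boltzmann equation.}

A granular gas consists of grains that lose kinetic energy when they collide. For smooth hard spheres with restitution coefficient $e\in(0,1]$, a collision with impact direction $n\in S^2$ changes the velocities $v,v_*\in\R^3$ into
\[
v'=v-\beta(z\cdot n)n,\qquad v'_*=v_*+\beta(z\cdot n)n,\qquad z=v-v_*,\quad \beta=\tfrac{1+e}{2}.
\]
Mass and momentum are conserved, and $|v|^2+|v_*|^2$ decreases by $\frac{1-e^2}{2}(z\cdot n)^2$. With the abbreviations $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v'_*)$, the collision operator is $Q(f)=Q^+(f)-f\nu(f)$, where
\[
\int Q^+(f)\phi\,dv=\int ff_*\phi'\,d\Lambda,\qquad d\Lambda=\frac{|z\cdot n|}{2\pi}\,dn\,dv\,dv_*,\qquad \nu(f)=\int|z|f_*\,dv_* .
\]
The new relative velocity is $z'=(1-\beta)z+\beta|z|\sigma$, and under $|z\cdot n|\,dn$ the vector $\sigma$ is uniformly distributed on $S^2$. So if $d\sigma$ is the uniform probability measure,
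\begin{equation}\label{weak}
\int Q(f)\phi\,dv=\frac12\int \K_0\phi\; ff_*\,dv\,dv_*,\qquad
\K_0\phi(v,v_*)=|z|\int(\phi'+\phi'_*-\phi-\phi_*)\,d\sigma .
\end{equation}

However small $1-e$ may be, a large enough sample of such a gas behaves quite differently from an elastic one. Dense regions cool faster, lose pressure and draw in more mass. Once the sample is more than about $(1-e)^{-1/2}$ mean free paths thick, the homogeneous state is unstable and clusters form \cite{GZ}. Particles on a line can undergo inelastic collapse, that is, infinitely many collisions in finite time \cite{MY}. The Euler equations of a nearly elastic gas have plane solutions whose density blows up in finite time \cite{FMAL}, see also \cite{R}, whereas heat conduction stops the blow-up in a low Mach number model \cite{MFV}. This raises the question whether the Boltzmann equation itself collapses.

The Cauchy problem for the inelastic equation is reviewed in \cite{V} and \cite{CHMR}. Global solutions are known in the space-homogeneous case \cite{MMR}, near vacuum \cite{A}, and near the homogeneous cooling state in a nearly elastic regime \cite{ALT}. One-dimensional velocities were treated in \cite{BeCP}, and for large data with a velocity-dependent restitution coefficient in \cite{BP}. The obstacle for large data and constant $e<1$ is the loss of the $H$-theorem. The entropy $\int f\log f$ may grow by a fixed amount per collision, and the energy balance does not count collisions with small relative speed.

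For elastic collisions in one space dimension, the main tool is the interaction functional of Bony \cite{B}, see \cite{C}, \cite{CI}. It leads to strong solutions for truncated kernels \cite{BCP}, \cite{W}. Zhu recently removed the truncation.

\begin{proposition}{\rm\cite{Z}}
Let $e=1$ and $k>6$. If $f_0\ge0$ is periodic in one space variable and $(1+|v|)^kf_0$ is bounded, then the hard sphere Boltzmann equation has a unique global solution, and the supremum of $(1+|v|)^kf(t)$ grows at most exponentially.
\end{proposition}

The proof uses the entropy dissipation. As Section 3 shows, it can be carried over to $e<1$ when the product of $1-e$ and the square of the total mass is small, which is the regime where no clustering is expected.

\section{The main results.}

Let $\T=\R/\mathbb Z$, $\jp v=(1+|v|^2)^{1/2}$ and $\|h\|_k=\sup\jp v^k|h|$. We consider
\begin{equation}\label{BE}
\partial_tf+v_1\partial_xf=Q(f),\qquad f(0,\cdot,\cdot)=f_0,\qquad (t,x,v)\in\R_+\times\T\times\R^3 .
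\end{equation}
The initial datum is assumed to be nonnegative, continuous and axially symmetric, with
\begin{equation}\label{data}
f_0=f_0(x,v_1,|v_\perp|),\quad v_\perp=(v_2,v_3),\qquad \|f_0\|_k<\infty\quad\text{for some }k\ge13 .
\end{equation}
A solution on $[0,T)$ is a nonnegative continuous function $f$ that satisfies (\ref{BE}) along characteristics, with $\|f(t)\|_k$ bounded on compact subintervals of $[0,T)$.

\begin{theorem}\label{main}
There is an absolute constant $e_0<1$ with the following property. For every $e\in[e_0,1)$ and every $f_0$ as above, (\ref{BE}) has a unique solution on $[0,\infty)$. It is axially symmetric, conserves mass and momentum, and satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\int|v|^2f\,dxdv=-\frac{1-e^2}{8}\int|z|^3ff_*\,dxdvdv_* .
\end{equation}
Two solutions obey $\|f(t)-\tilde f(t)\|_{k-1}\le C\|f_0-\tilde f_0\|_{k-1}$ on $[0,T]$, where $C$ depends on $k$, $T$ and the suprema of $\|f(t)\|_k$ and $\|\tilde f(t)\|_k$ over $[0,T]$.
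\end{theorem}

\noindent\underline{\bf Remarks.}\par\noindent
The constant $e_0$ does not depend on the mass, energy, entropy or any norm of $f_0$. By scaling, the theorem holds for any period and any mean free path. It therefore covers slabs arbitrarily far beyond the clustering threshold. In particular the density and the number of collisions are bounded on each bounded time interval.

The value of $e_0$ is not computed, and the proof gives no rate for the growth of $\|f(t)\|_k$. The case $e<e_0$ is not settled here. Neither is the case of data without axial symmetry, which includes shear flows.

\medskip
Section 3 shows that a solution can only break down if a mass of order at least $(1-e)^{-1/2}$ concentrates at one point of phase space. This part is an inelastic version of the argument in \cite{Z}. Sections 4 and 5 show that a point mass above an absolute threshold cannot form. They use no entropy, and rest on two mechanisms. First, a cluster evaporates, so that it cannot cool gradually to zero temperature without losing mass (Lemmas \ref{escape} and \ref{improve}). Second, fast particles that cross a heavy cluster start avalanches of collisions, so that a cold heavy cluster can only be exposed to a small momentum flux (Lemma \ref{avalanche}). Together these force the momentum flux through the point of collapse to vanish faster than any power of the remaining time. That contradicts an elementary lower bound (Lemma \ref{lower}).

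\section{Local solutions and control of the number of collisions.}

From now on $0.9\le e<1$ and $f_0\not\equiv0$. Set $\varepsilon=\frac{1-e}{1+e}$. Suppose that $u$ and $u_*=u-\theta n+y$, $y\perp n$, collide and $u$ becomes $v$. Then $b:=u-v=\beta\theta n$ and $b_*:=u_*-v=-\varepsilon b+y$. Since $(\theta,n)\mapsto b$ covers $\R^3$ twice with Jacobian $\beta^3\theta^2$, we get the Carleman representation
\begin{equation}\label{carleman}
Q^+(f)(v)=\frac1{\pi\beta^2}\int\frac{f(v+b)}{|b|}\int_{b^\perp}f(v-\varepsilon b+y)\,dy\,db .
\end{equation}
This is an integral of $f(v+b)f(v+b_*)$ against $\delta(b\cdot b_*+\varepsilon|b|^2)\,db\,db_*$. For fixed $b$, the vector $b_*$ runs over a plane, with measure $dS/|b|$. For fixed $b_*$, the vector $b$ runs over the sphere $|b+\frac{b_*}{2\varepsilon}|=\frac{|b_*|}{2\varepsilon}$, with measure $dS/|b_*|$, because $|b_*+2\varepsilon b|=|b_*|$ on it. On either surface, the part within distance $\varrho$ of the origin has area at most $\pi\varrho^2$.

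The first estimate below is the inelastic counterpart of \cite[Lemma 4.1]{Z}.

\begin{lemma}\label{gain}
There are $\kappa,C>0$, depending only on $k$, such that for $f,\tilde f\ge0$,
\begin{align}
\jp v^kQ^+(f)&\le\|f\|_k\Big(\frac34\nu(f)+C\,J(f)\Big),\qquad J(f)(v):=\int_{\jp u\ge\kappa\jp v}|u_1-v_1|f(u)\,du,\label{G1}\\
\jp v^{k-1}|Q^+(f)-Q^+(\tilde f)|&\le\|f-\tilde f\|_{k-1}\Big(\frac12\nu(f)+C\|f\|_k+C\|\tilde f\|_k\Big).\label{G2}
\end{align}
\end{lemma}

\proofof{Lemma \ref{gain}}
Call $u$ slow if $\jp u<\kappa\jp v$, and fast otherwise. Suppose first that one of the two colliding velocities, call it $u$, is slow. The other one lies on a plane, or on a sphere with the origin outside it. In both cases the distance from the surface to the origin is at least $|u-v|-|u|\ge d:=(1-3\kappa)\jp v$. The part of the surface at distance between $t$ and $t+dt$ from the origin has area at most $2\pi t\,dt$. So for $l\in\{k-1,k\}$ and small $\kappa$,
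\[
\frac1{\pi\beta^2|u-v|}\int\jp{\cdot}^{-l}dS\le\frac{2\,|u-v|\,d^{-l}}{\beta^2(l-2)}\le\frac14|u-v|\jp v^{-l},
\]
since $\beta\ge0.95$ and $l\ge12$. Either of the two velocities may be the slow one, so these collisions contribute at most $\frac12\|f\|_k\nu(f)$ to (\ref{G1}). For (\ref{G2}), let $h=f-\tilde f$ and write the difference of the products as $f(u)h(u_*)+h(u)\tilde f(u_*)$ with $u$ slow. Use $l=k-1$ for the first term. For the second use $l=k$ and $\nu(|h|)\le C\jp v\|h\|_{k-1}$.

Suppose next that both velocities are fast, so that both factors in (\ref{carleman}) are at most $C\|f\|_k\jp v^{-k}$. Let $\varrho=\max(|b|,|b_*|)$ and $0<\eta<\frac14$. Where $|b_1|>\eta\varrho$, fix $b$, bound $f(v+b_*)$ and integrate over $|b_*|\le|b_1|/\eta$. This gives a factor at most $\pi|b_1|/\eta^2$. The region $|b_{*1}|>\eta\varrho$ is treated in the same way.

In the remaining region fix the longer of $b,b_*$. The other vector lies in the ball of radius $\varrho$ and in a slab of width $2\eta\varrho$ normal to the first axis. There the unit normal of its surface has first component at most $2\eta$ in absolute value. The sections of the surface parallel to the slab have length at most $2\pi\varrho$ in the ball, so the area is at most $8\pi\eta\varrho^2$. In total the fast collisions contribute at most $C\|f\|_k(\eta\nu(f)+\eta^{-2}J(f))$, and a small $\eta$ gives (\ref{G1}).

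For (\ref{G2}), again fix the longer vector. The fast collisions then contribute at most
\[
C\|h\|_{k-1}(\|f\|_k+\|\tilde f\|_k)\int_{\jp u\ge\kappa\jp v}|u-v|\jp u^{1-k}du,
\]
and this integral is bounded uniformly in $v$. \qed

\begin{lemma}\label{local}
Problem (\ref{BE}) has a unique solution on a maximal interval $[0,T)$, and on this interval it has the properties listed in Theorem \ref{main}. It is strictly positive for $t>0$. If $T<\infty$, then $\|f(t)\|_k$ is unbounded.
\end{lemma}

\proofof{Lemma \ref{local}}
Let $f^0=0$ and $(\partial_t+v_1\partial_x+\nu(f^n))f^{n+1}=Q^+(f^n)$, $f^{n+1}(0)=f_0$. The iterates are nonnegative and continuous. Along a characteristic $\int_0^t\nu\exp(-\int_{t'}^t\nu)\,dt'\le1$, and $J(f)\le C\|f\|_k$. So if $\|f^n\|_k\le K:=8\|f_0\|_k$ on $[0,t]$, then (\ref{G1}) gives $\|f^{n+1}\|_k\le\frac78K+CtK^2$ there. The differences $h^n=f^n-f^{n-1}$ satisfy
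\[
(\partial_t+v_1\partial_x+\nu(f^n))h^{n+1}=Q^+(f^n)-Q^+(f^{n-1})-f^n\nu(h^n).
\]
By (\ref{G2}), $\sup_{[0,t]}\|h^{n+1}\|_{k-1}\le(\frac12+CKt)\sup_{[0,t]}\|h^n\|_{k-1}$. This gives a solution on an interval whose length depends only on $K$ and $k$. The same estimate for the difference of two solutions gives stability and uniqueness, hence axial symmetry. The conservation laws and (\ref{energy}) follow from (\ref{weak}).

Let $t>0$ and suppose that $f(t,x,\cdot)>0$ on the open ball with centre $\bar v$ and radius $\varrho$. For orthonormal $n,n'$ and $0<\varrho'<\varrho$, the velocities $\bar v+\varrho'n'$ and $\bar v+\varrho'n$ produce $\bar v+\varrho'(n'+\beta n)$. By (\ref{carleman}), $Q^+(f)$ is continuous, and it is positive at that point. By the exponential form of (\ref{BE}), so is $f$. The radius has grown by the factor $\sqrt{1+\beta^2}$, and by iteration $f(t,x,\cdot)>0$ on $\R^3$. Positivity also persists along characteristics. It therefore holds at time $t/2$ for some $x$ and all $v$, and then at time $t$ for all $x$ and $v$. \qed

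\emph{In the rest of the paper we assume $T<\infty$}, and look for a contradiction. By (\ref{energy}),
\begin{equation}\label{cubic}
\int_0^T\!\!\int|z|^3ff_*\,dxdvdv_*dt<\infty .
\end{equation}
Taylor expansion at $\frac{v+v_*}2$ gives
\begin{equation}\label{taylor}
|\K_0\phi|\le|z|^3\sup|\nabla^2\phi|,
\end{equation}
where the supremum may be taken over the ball with diameter $[v,v_*]$, which contains $v'$ and $v'_*$. Hence $\int\phi f(t)\,dxdv$ converges as $t\to T$ for $\phi\in C_c^\infty(\T\times\R^3)$. Since the energy is bounded, $f(t)$ converges narrowly to a finite measure $f_T$. Set
\[
N(t_0,t)=\int_{t_0}^t\!\int|z|ff_*\,dxdvdv_*dt',\qquad S_\ell(x)=\tfrac12\sgn(x)\big(1-|x|/\ell\big)_+,\quad 0<\ell<\tfrac12 .
\]
As a function on $\T$, $S_\ell$ has derivative $\delta_0-\frac1{2\ell}\one_{|x|<\ell}$.

The next lemma closes an estimate along characteristics by means of the smallness of the mass in short intervals, as in \cite{AN} and \cite{Z}.

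\begin{lemma}\label{cont}
$N(0,T)=\infty$.
\end{lemma}

\proofof{Lemma \ref{cont}}
Otherwise $Q(f)\in L^1([0,T)\times\T\times\R^3)$, and $f(t)$ converges in $L^1$ as $t\to T$. So the supremum $m(\ell)$ of the mass of $f(t)$, $t<T$, in intervals of length $2\ell$ tends to zero with $\ell$. Fix $(x,v)$, and test the equation for $f(t,y,u)$ with
\[
S_\ell(y-x-tv_1)\sgn(u_1-v_1)\one_{\jp u\ge\kappa\jp v}.
\]
Since $|u_1-v_1|\le C\jp u$ on the support, this gives
\[
\int_{t_0}^TJ(f)(t,x+tv_1,v)\,dt\le m(\ell)+N(t_0,T)+C\,\frac{T-t_0}{\ell},
\]
with $C$ independent of $(x,v)$. The right side is made arbitrarily small by choosing first $\ell$ and then $t_0$. By (\ref{G1}) and the exponential form, $K(t)=\sup_{[t_0,t]}\|f\|_k$ then satisfies $K(t)\le\|f(t_0)\|_k+\frac78K(t)$ for $t<T$. This contradicts Lemma \ref{local}. \qed

\begin{lemma}\label{atom}
Let $m_*>0$ and $64(m_*+1)^2\log\frac1e<1$. Then $f_T$ has an atom of mass at least $m_*$.
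\end{lemma}

\proofof{Lemma \ref{atom}}
Suppose not. By narrow convergence there are $\ell\in(0,\frac12)$ and $t_0\in(0,T)$ such that, for $t\ge t_0$, every set $\{|x-\bar x|\le\ell,\ |v-\bar v|\le\ell\}$ carries mass at most $m_*$. Fix $t\in(t_0,T)$ and write $N=N(t_0,t)$. Below, $C$ is independent of $t$. Integrals of $F=ff_*$ and $G=e^2f'f'_*$ are taken with respect to $d\Lambda\,dx\,dt'$, with $t'\in[t_0,t]$.

For fixed $n$ the collision map has Jacobian $e$ in absolute value, and $|z'\cdot n|=e|z\cdot n|$. So $\int G\,\Phi(v',v'_*)=\int F\,\Phi(v,v_*)$ for bounded $\Phi$. In particular $\int G=\int F=N$, and
\begin{equation}\label{rev}
\Big|\int F\big(\Phi(v',v'_*)-\Phi(v,v_*)\big)\Big|\le\Delta\sup|\Phi|,\qquad\Delta:=\int|F-G| ,
\end{equation}
where $\Phi$ may also depend on $(t',x)$.

Let $H=\int f\log f\,dxdv$, which is bounded below in terms of mass and energy. On $[t_0,t]$ the functions $f\nu(f)\log f$ and $Q^+(f)(\log f)_+$ are integrable. Integrating $f\log f$ along characteristics shows that $Q^+(f)\log f$ is integrable as well, and that $H(t)-H(t_0)=\frac12\int F\log(f'f'_*/F)$. By Pinsker's inequality,
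\begin{equation}\label{pinsker}
\Delta^2\le2N\int F\log\frac FG\le4N^2\log\frac1e+CN .
\end{equation}

Let $N_1$ be defined like $N$, with $|z_1|$ in place of $|z|$. We have $|z'|\le|z|$ and
\begin{equation}\label{quarter}
\int|z'_1|\,d\sigma\ge\beta|z|\int|\sigma_1|\,d\sigma\ge\frac{|z|}4 .
\end{equation}
So (\ref{rev}) with $\Phi=|z_1|/|z|$ gives $N/4\le N_1+\Delta$. Now differentiate the Bony functional
\[
\int\phi f\,dxdv,\qquad\phi(t,x,v)=\int S_\ell(x-x_*)\sgn(z_1)\one_{|z|\le\ell}\,f(t,x_*,v_*)\,dx_*dv_* .
\]
Transport contributes $\int|z_1|\one_{|z|\le\ell}ff_*\,dxdvdv_*$ and a bounded term. Collisions contribute $2\int\phi\,Q(f)$. Since $|\phi|\le m_*/2$, the time integral of this is bounded in absolute value by $m_*\Delta$, by (\ref{rev}). The part of $N_1$ with $|z|>\ell$ is bounded by (\ref{cubic}). Hence $N_1\le m_*\Delta+C$, and by (\ref{pinsker}),
\[
\frac N4\le(m_*+1)\Delta+C\le2(m_*+1)\Big(\log\frac1e\Big)^{1/2}N+C\sqrt N+C .
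\]
So $N$ stays bounded as $t\to T$, contrary to Lemma \ref{cont}. \qed

\section{Control of a heavy cluster.}

In this section velocities are written $w=(a,w_\perp)$, with $a\in\R$ and $r=|w_\perp|$. Let $\ii=(1,0,0)$, $z=w-w_*$, and
\[
V=|w|+|w_*|,\qquad A=z_1^2+\frac{(r+r_*)^3}{V},\qquad\text{so that}\quad|z|^3\le4VA .
\]
Let $\K\phi(w,w_*)$ be the average of $\K_0\phi(w,\mathcal Rw_*)$ over the rotations $\mathcal R$ about the first axis. For axially symmetric densities, (\ref{weak}) holds with $\K$ in place of $\K_0$. By Jensen's inequality, the corresponding average of $|z|^3$ is at least
\begin{equation}\label{ring}
(r^2+r_*^2)^{3/2}\ge\tfrac13(r+r_*)^3 .
\end{equation}

We first construct a function of degree one that increases on average in collisions, except possibly when the particles have comparable speeds and $z_1\ne0$.

\begin{lemma}\label{psi}
There are absolute constants $e_1\in[0.9,1)$ and $c_1,C_1,\gamma>0$, and a Lipschitz function $\psi=\psi(|a|,r)$, homogeneous of degree one and smooth near $\pm\frac12\ii$, such that $0\le\psi\le C_1|a|$, $a\partial_a\psi\ge\frac12|a|$, and for $e_1\le e\le1$,
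\begin{equation}\label{Kpsi}
\K\psi\ge c_1A-C_1z_1^2\one_\Gamma,\qquad\Gamma=\{\min(|w|,|w_*|)\ge\gamma V\}.
\end{equation}
\end{lemma}

\proofof{Lemma \ref{psi}}
Let $\psi_1(w)$ be the average of $|w\cdot\omega|$ over the cap $\Omega=\{\omega\in S^2;\ \omega_1>\sqrt3/2\}$. For $\delta\le\frac1{400}$ and $q\ge4$ to be chosen, set
\[
\psi_0=\min\big(r^2/|a|,\,200|a|\big),\qquad\tilde\psi=|a|+\psi_1-\delta\psi_0,\qquad\psi=\min(\tilde\psi,q|a|).
\]
The function $\psi_1$ is convex and even in $a$, and $|\partial_a\psi_0|\le200$. Also $0\le\tilde\psi\le2|w|$, so $\psi=\tilde\psi$ for $|a|\ge|w|/2$. This gives all the properties except (\ref{Kpsi}). By homogeneity it suffices to prove (\ref{Kpsi}) on the compact set $V=1$, where $A$ vanishes only at $w=w_*=\pm\frac12\ii$.

\emph{Step 1: $e=1$, on the set $Z=\{z_1=0\}\cup\{w=0\}\cup\{w_*=0\}$.} Let $\omega\in\Omega$ and $b=|(w+w_*)\cdot\omega|$. We have $|w\cdot\omega|+|w_*\cdot\omega|=\max(b,|z\cdot\omega|)$, and $z'\cdot\omega$ is uniformly distributed on $[-|z|,|z|]$. So $\K_0|w\cdot\omega|=0$ if $b\ge|z|$, and otherwise
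\[
\K_0|w\cdot\omega|=\tfrac12(|z|^2+b^2)-|z|\max(b,|z\cdot\omega|).
\]
On $Z$ this maximum either equals $b$ or is less than $|z|/2$, so the expression is positive. Thus $\K|a|\ge0$ and $\K\psi_1\ge0$ on $Z$. Moreover $\K\psi_1>0$ as soon as $b<|z|$ for some rotation of $w_*$ and some $\omega\in\Omega$.

That is the case on the compact set
\[
Z_1=\{w=0\}\cup\{w_*=0\}\cup\{z_1=0,\ r^2+r_*^2\ge\tfrac85a^2\}.
\]
Indeed, it is clear if $w=0$, if $w_*=0$, or if $a=a_*=0$. Otherwise reflect and rescale so that $a=a_*=1$, and let $r\ge r_*$. Take $w_\perp=ry$ and $w_{*\perp}=-r_*y$ with $|y|=1$, and $\omega=(\cos\theta,-y\sin\theta)$. Then $|z|=r+r_*$, and
\[
(w+w_*)\cdot\omega=2\cos\theta-(r-r_*)\sin\theta .
\]
This is positive at $\theta=0$. It is less than $r+r_*$ at $\theta=\pi/6$, because $(3r+r_*)^2\ge8(r^2+r_*^2)>12$. So $b<|z|$ for some $\theta\in[0,\pi/6)$. We can therefore fix $\delta$ so that $\K\tilde\psi>0$ on $Z_1$.

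On $Z\setminus Z_1$, again normalize $a=a_*=1$. Let $\varrho=|z|/2$ and $\bar w=\frac12(w_\perp+w_{*\perp})$, so that $\varrho^2+|\bar w|^2=\frac12(r^2+r_*^2)<\frac45$. All four velocities of the collision have $a\ge\frac1{10}$ and $r^2\le\frac85$, so $\psi_0=r^2/a$ at each of them. Averaging first over the direction of $\sigma_\perp$,
\[
\K_0\psi_0=|z|\int\Big(2\,\frac{|\bar w|^2+\varrho^2(1-\sigma_1^2)}{1-\varrho^2\sigma_1^2}-r^2-r_*^2\Big)d\sigma
=|z|\,(r^2+r_*^2-2)\int\frac{\varrho^2\sigma_1^2}{1-\varrho^2\sigma_1^2}\,d\sigma .
\]
This is negative for $z\ne0$. Hence $\K\tilde\psi>0$ on all of $Z$, except at the two zeros of $A$.

\emph{Step 2: near the zeros of $A$.} Near $\pm\frac12\ii$ the function $|a|+\psi_1$ is linear, and the Hessian of $\psi_0$ at these points is $\mathrm{diag}(0,4,4)$. So, as $(w,w_*)$ tends to a zero of $A$ and $e\to1$,
\[
\K_0\psi_0=|z|\int(|z'_\perp|^2-|z_\perp|^2)\,d\sigma+o(|z|^3)=|z|\big(z_1^2-\tfrac13|z|^2\big)+o(|z|^3).
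\]
By (\ref{ring}) there is an open neighbourhood $U$ of the zeros of $A$, independent of $q$, where $\K\psi\ge\frac\delta{12}A-2\delta z_1^2$ for $e$ close to $1$. We may assume that $U\subset\Gamma$ for all $\gamma\le\frac14$.

\emph{Step 3.} For $|w|\le1$ we have $0\le\tilde\psi-\psi\le2\cdot\one_{|a|\le2/q}$. For $e=1$, both $a'$ and $a'_*$ are uniformly distributed on an interval of length $|z|$. So $\K\psi\ge\K\tilde\psi-16/q$. Fix $q$ so that $\K\psi>0$ on the compact set $Z\setminus U$.

The function $\K\psi$ is continuous in $(w,w_*,e)$. Hence for small $\gamma$ and $1-e_1$, it has a positive lower bound at the points outside $U$ where $\min(|z_1|,|w|,|w_*|)\le\gamma$. The other points outside $U$ lie in $\Gamma$ and have $z_1^2\ge\gamma^2$, so a large $C_1$ takes care of them. \qed

From now on $e\ge e_1$. We write $a_\pm=\max(\pm a,0)$.

\begin{lemma}\label{aux}
(i) $\K a_\pm\ge-4|z_1|\,|a_\pm-a_{*\pm}|$.

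(ii) For $\phi\in\{a_+,a_-,\psi\}$ and $\frac12\le p<1$,
\[
|\K\phi^p-V^{p-1}\K\phi|\le\epsilon(p)V^{p-1}A,\qquad\text{where }\epsilon(p)\to0\text{ as }p\to1 .
\]

(iii) If $\phi\in C^2$ is supported in $|w|\le\lambda$ and $|\nabla^2\phi|\le1/\lambda$, then $|\K\phi|\le C\min(1,\lambda/V)A$, with $C$ absolute.
\end{lemma}

\proofof{Lemma \ref{aux}}
(i) By conservation of momentum,
\[
\K_0a_\pm=\frac{|z|}2\int\Big(\max(|a+a_*|,|z'_1|)-\max(|a+a_*|,|z_1|)\Big)d\sigma .
\]
For $|z|\ge4|z_1|$ this is nonnegative, by Jensen's inequality and (\ref{quarter}). In general it is at least $\frac{|z|}2(|a+a_*|-|a|-|a_*|)\ge-|z|\,|a_\pm-a_{*\pm}|$.

(ii) Take $V=1$. Near $\pm\frac12\ii$ the function $\phi$ is either zero or smooth and positive, so $\phi^p-\phi\to0$ in $C^2$ there. Near the zeros of $A$, apply (\ref{taylor}). Elsewhere $A$ is bounded below, and $\phi^p-\phi\to0$ uniformly on the unit ball.

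(iii) For $V\le8\lambda$ use (\ref{taylor}). If $V>8\lambda$ and one of the four velocities is in the support, then $V\le2(\lambda+|z|)$, so $|z|\ge V/4$. Since $|\phi|\le\lambda$, it follows that $|\K_0\phi|\le4\lambda|z|\le C\lambda|z|^3/V^2$. \qed

The solution is studied in backward cones with vertex $(t,x)=(T,0)$. Regard $f$ as periodic on $\R$, and set
\begin{equation}\label{ss}
g(s,\xi,w)=\tau f(T-\tau,\tau\xi,w-\xi\ii),\qquad\tau=\exp(-s).
\end{equation}
Then
\begin{equation}\label{geq}
\partial_sg+a\partial_\xi g+\partial_a(ag)=Q(g).
\end{equation}
The maps $g\mapsto\lambda^4g(s_0+s,\lambda\xi,\lambda w)$ preserve (\ref{geq}) and mass. \emph{In the rest of this section $g$ is any such rescaling of (\ref{ss}) that is defined for $s\ge0$.} Write
\[
[h]=\int hg\,dw,\qquad\pr h=\int hgg_*\,dwdw_*,\qquad\rho=[1],\quad j=[a],\quad P=[a^2].
\]
These are functions of $(s,\xi)$, and $\rho,j,P$ are continuous. Let $\Psi$ have compact support in $\xi$ and be locally Lipschitz along the characteristics $\dot\xi=\dot a=a$. If $\Psi$ and its derivative along them grow at most quadratically in $w$, then
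\begin{equation}\label{test}
\frac d{ds}\int[\Psi]\,d\xi=\int\Big([\partial_s\Psi+a\partial_\xi\Psi+a\partial_a\Psi]+\frac12\pr{\K\Psi}\Big)d\xi .
\end{equation}
In particular $\partial_s\rho+\partial_\xi j=0$ and $\partial_sj+\partial_\xi P=j$. So $Z_\ell(s)=\int(\ell-|\xi|)_+\rho\,d\xi$ satisfies
\begin{equation}\label{virial}
Z_\ell'=-\int_{|\xi|\le\ell}\sgn(\xi)\,j\,d\xi,\qquad(Z_\ell'-Z_\ell)'=P(s,\ell)+P(s,-\ell)-2P(s,0).
\end{equation}

For $R\ge1$ let $\zeta_R(\xi)=\min(1,(2-|\xi|/R)_+)$. Given a cut-off $\chi\ge0$, the \emph{cumulative mass relative to $\chi$} is the $C^1$ function $M(s,\xi)$ with $\partial_\xi M=\rho$ and $\int\chi M\,d\xi=0$. It satisfies
\begin{equation}\label{M}
\partial_sM=\bar\jmath-j,\qquad\bar\jmath(s)=\int\chi j\,d\xi\Big/\int\chi\,d\xi .
\end{equation}
The symbol $\iint$ means integration in $\xi$ and in $s\in[s_1,s_2]$. Constants $C$ are absolute, and constants $c_m,C_m$ depend only on $m$.

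The next lemma expresses evaporation. A particle is weighted by the exponential of the mass behind it. What it gains by overtaking other particles then outweighs what it can lose by colliding with them.

\begin{lemma}\label{escape}
For each $m>0$ there is $p\in[\frac12,1)$ such that, if $\int_{|\xi|\le2R}\rho\,d\xi\le m+1$ on $[s_1,s_2]$, then
\[
\iint_{|\xi|\le R}\Big(\pr{V^{p-1}A}+[|a|^p]\Big)\le C_m\Big(R^{p-2}\iint_{|\xi|\le2R}P+\int_{|\xi|\le2R}[|a|^p](s_2,\xi)\,d\xi\Big).
\]
\end{lemma}

\proofof{Lemma \ref{escape}}
Let $\zeta=\zeta_R$, $\chi=\zeta^2$, and let $M$ be the cumulative mass relative to $\chi$. Put $W=\exp(10M)$ and $b=\exp(10(m+1))$, so that $1/b\le W\le b$ on the support of $\chi$. Apply (\ref{test}) to
\[
\Psi=\chi\Big(Wa_+^p+W^{-1}a_-^p+\frac{\psi^p}{bC_1}\Big),\qquad0\le\Psi\le C_m\chi|a|^p .
\]
By (\ref{M}), $(\partial_s+a\partial_\xi)M=a\rho-j+\bar\jmath$. Moreover $[(a\rho-j)\phi]=\frac12\pr{z_1(\phi-\phi_*)}$ for any $\phi$. So the term with $a\rho-j$ and the collision term add up to $\frac12\int\chi\pr D\,d\xi$, where
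\[
D=\sum_\pm W^{\pm1}\Big(10|z_1|\,|a_\pm^p-a_{*\pm}^p|+\K a_\pm^p\Big)+\frac{\K\psi^p}{bC_1}.
\]
We have $|a_\pm^p-a_{*\pm}^p|\ge\frac12V^{p-1}|a_\pm-a_{*\pm}|$ and $\sum_\pm|a_\pm-a_{*\pm}|=|z_1|$. Lemmas \ref{psi} and \ref{aux} give
\[
V^{1-p}D\ge\frac{z_1^2}b+\frac{c_1A-C_1z_1^2}{bC_1}-C_m\epsilon(p)A\ge c_mA,
\]
once $p$ is fixed close enough to $1$.

Next, $a\partial_a\Psi\ge\frac1{2b}\chi|a|^p$. The two remaining terms come from $\chi'$ and $\bar\jmath$. By H\"older's inequality their sum is bounded in absolute value by
\[
\frac{C_m}R\int\zeta[|a|^{1+p}]\,d\xi+\frac{C_m}R\int\chi[|a|]\,d\xi\int\chi[|a|^p]\,d\xi\le\frac{C_m}R\int\zeta[|a|^{1+p}]\,d\xi .
\]
For $\delta>0$, separating $|a|\le\delta R\zeta$ from $|a|>\delta R\zeta$ gives
\[
R^{-1}\zeta|a|^{1+p}\le\delta\chi|a|^p+\delta^{p-1}R^{p-2}\zeta^pa^2 .
\]
For small $\delta=\delta(m)$ the first term is absorbed by $a\partial_a\Psi$. Integrate over $[s_1,s_2]$ and use $\Psi\ge0$ at $s_1$. \qed

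Let $B_\eta=\{|\xi|\le\eta,\ |w|\le\eta\}$, and define the absolute constant
\begin{equation}\label{mstar}
m_*=2+\frac{4C_1+3}{c_1}.
\end{equation}
The idea of the following lemma is that a momentum flux $F$ through a cluster of mass $m$ produces an amount of $\psi$ of order $mF$. The flux can only carry away an amount of order $F$.

\begin{lemma}\label{avalanche}
For each $m\ge m_*$ there are $\mu\in(0,\frac1{16}]$, $R\ge1$ and $F_0>0$ such that, if
\begin{equation}\label{hyp}
\int_{B_1}g(s)\ge m-\mu\quad\text{and}\quad\int_{|\xi|\le8R}\rho(s,\xi)\,d\xi\le m+\mu\qquad\text{for all }s\ge0,
\end{equation}
then $\int_2^\infty P(s,0)\,ds\le F_0$.
\end{lemma}

\proofof{Lemma \ref{avalanche}}
Let $\mu\le\frac1{16}$ and $R\ge2(m+1)$. By (\ref{hyp}), the mass in $\{|\xi|\le8R\}\setminus B_1$ is at most $2\mu$. For $0\le s_1<s_2<\infty$ put
\[
F=\int_{s_1}^{s_2}P(s,0)\,ds,\qquad E(s)=\int_{|\xi|\le8R}P\,d\xi,\qquad I=1+\sqrt{E(s_1)}+\sqrt{E(s_2)} .
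\]
The constants in $O(I)$ may depend on $m$ and $R$. Since $\int_{|\xi|\le8R}[|a|]\,d\xi\le\sqrt{(m+1)E}$, the values at $s_1$ and $s_2$ of all the functionals below are $O(I)$. Integrating (\ref{virial}) in $s$ and $\ell$ gives
\begin{equation}\label{flux}
\iint\varphi P=F\int\varphi\,d\xi+O(I)\qquad\text{for even }\varphi(\xi)\text{ with }|\varphi|\le\one_{[-8R,8R]} .
\end{equation}

\emph{Step 1: the Bony identity.} Let $\zeta$ be $\zeta_R$ or $\zeta_{4R}$, and let $M$ be the cumulative mass relative to $\zeta$. From (\ref{M}), the momentum equation and $\rho P-j^2=\frac12\pr{z_1^2}$,
\begin{equation}\label{bony}
\frac d{ds}\int\zeta\Big(Mj+\frac{M^2}2\Big)d\xi=\frac12\int\zeta\pr{z_1^2}\,d\xi+\int\zeta'MP\,d\xi+\frac{(\int\zeta j\,d\xi)^2}{\int\zeta\,d\xi}.
\end{equation}
Since $|M|\le m+1$ and $\int|\zeta'|=2$, (\ref{flux}) gives
\begin{equation}\label{upper}
\iint\zeta_{4R}\pr{z_1^2}\le4(m+1)F+O(I).
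\end{equation}

Now take $\zeta=\zeta_R$, so that $\int\zeta=3R$. Let $R\le\xi\le2R$ and $|\xi'|\le2R$. The difference $M(\xi)-M(\xi')$ is at least $m-\mu$ if $\xi'\le-1$, and at least $-2\mu$ otherwise. Averaging against $\zeta(\xi')$ gives $M(\xi)\ge\frac13(m-\mu)-2\mu\ge\frac m4$. In the same way $M\le-\frac m4$ on $[-2R,-R]$. So $-\zeta'M\ge\frac m4|\zeta'|$. Also
\[
\Big(\int\zeta j\,d\xi\Big)^2\le2(m+1)\int_{|\xi|\le1}P\,d\xi+4\mu\int_{|\xi|\le2R}P\,d\xi .
\]
By (\ref{flux}), the time integral of the last term of (\ref{bony}) is at most $(\frac{4(m+1)}{3R}+\frac{16\mu}3)F+O(I)\le F+O(I)$. Hence
\begin{equation}\label{low}
\iint\zeta_R\pr{z_1^2}\ge(m-2)F+O(I).
\end{equation}

\emph{Step 2: the balance of $\psi$.} Apply (\ref{test}) to $\zeta\psi$, with $\zeta=\zeta_R$ or $\zeta_{4R}$. By Lemma \ref{psi}, the bound $|a\psi|\le C_1a^2$ and (\ref{flux}),
\begin{equation}\label{bal}
\iint\zeta\big(c_1\pr A+[|a|]\big)\le C_1\iint\zeta\pr{z_1^2\one_\Gamma}+4C_1F+O(I).
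\end{equation}
With (\ref{upper}) this gives
\begin{equation}\label{act}
\iint_{|\xi|\le4R}\big(\pr A+[|a|]\big)\le CmF+O(I).
\end{equation}

\emph{Step 3: fast pairs in $\Gamma$.} Choose a smooth symmetric function $0\le\vartheta(w,w_*)\le1$ with $|\nabla^i\vartheta|\le CV^{-i}$ for $i=1,2$. It is to equal $1$ on $\Gamma\cap\{\min(|w|,|w_*|)\ge2\}$, and to vanish unless $\min(|w|,|w_*|)>\max(1,\gamma V/2)$. With $\zeta=\zeta_{2R}$, differentiate
\[
\int\zeta(\xi)\zeta(\xi_*)\sgn(\xi-\xi_*)\,z_1\vartheta(w,w_*)\,g(s,\xi,w)\,g(s,\xi_*,w_*)\,d\xi dw\,d\xi_*dw_* .
\]
The jump of the sign contributes $2\int\zeta^2\pr{z_1^2\vartheta}\,d\xi$. In the other terms both velocities in $\vartheta$ have modulus greater than $1$, and such velocities carry mass at most $2\mu$.

The terms with $\zeta'$ are bounded by $C\mu R^{-1}\int_{|\xi|\le4R}P\,d\xi$. Since $|a\partial_a(z_1\vartheta)|\le C|a|$, those with $a\partial_a$ and $a_*\partial_{a_*}$ are bounded by $C\mu\int_{|\xi|\le4R}[|a|]\,d\xi$. For fixed $w_*$, Lemma \ref{aux}(iii) applies to a fixed multiple of $w\mapsto z_1\vartheta$, with $\lambda=2|w_*|/\gamma$. So the collision terms are bounded by $C\mu\int_{|\xi|\le4R}\pr A\,d\xi$. By (\ref{flux}) and (\ref{act}),
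\begin{equation}\label{fast}
\iint_{|\xi|\le2R}\pr{z_1^2\vartheta}\le C\mu mF+O(I).
\end{equation}

\emph{Step 4: slow pairs in $\Gamma$.} On $\Gamma\cap\{\vartheta<1\}$ we have $V\le2/\gamma$, so $z_1^2\le CV^{p-1}A$. Lemma \ref{escape} with $2R$ in place of $R$, and (\ref{flux}), give
\begin{equation}\label{slow}
\iint_{|\xi|\le2R}\pr{z_1^2(1-\vartheta)\one_\Gamma}\le C_mR^{p-1}F+O(I).
\end{equation}

\emph{Step 5.} Insert (\ref{low}), (\ref{fast}) and (\ref{slow}) into (\ref{bal}) with $\zeta=\zeta_R$, and use $A\ge z_1^2$. The result is
\[
c_1(m-2)F\le\big(C\mu m+C_mR^{p-1}+4C_1\big)F+O(I).
\]
Fix $\mu$ and $R$ so that the first two terms in the bracket are at most $1$ each. By (\ref{mstar}), $F\le C_mI$. By (\ref{flux}) there is then $K=K(m)$ such that
\[
\int_{s_1}^{s_2}E\,ds\le K\big(1+\sqrt{E(s_1)}+\sqrt{E(s_2)}\big),\qquad0\le s_1<s_2 .
\]

The function $Y(s)=\int_{s_1}^sE-K(1+\sqrt{E(s_1)})$ satisfies $Y\le K\sqrt{Y'}$. If it were ever positive, it would become infinite at a finite $s$. So $Y\le0$. Hence the nonincreasing function $\tilde Y(s)=\int_s^\infty E-K$ is finite and satisfies $\tilde Y\le K(-\tilde Y')^{1/2}$. If $\tilde Y(1)>0$, then $(1/\tilde Y)'\ge K^{-2}$ on $[0,1]$. In all cases $\int_1^\infty E\le K+K^2$.

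There are thus $s_1\in[1,2]$ and arbitrarily large $s_2$ at which $E\le K+K^2$. For these, $F\le C_mI$ is the required bound. \qed

\begin{lemma}\label{improve}
Let $m,\mu,R$ be as in Lemma \ref{avalanche}, and let $0<\eta<1$. There is $L\ge\max(8R,1/\mu)$, depending on $m$ and $\eta$, with the following property. Suppose that
\begin{equation}\label{hyp2}
\int_{B_1}g(s)\ge m-\mu,\qquad\int_{|\xi|\le L}\rho(s,\xi)\,d\xi\le m+\frac1L\qquad\text{for all }s\ge0,
\end{equation}
and that $\liminf_{s\to\infty}\int_{B_\delta}g(s)\ge m$ for every $\delta>0$. Then $\int_{B_\eta}g(s)\ge m-\mu$ for all $s\ge3$.
\end{lemma}

\proofof{Lemma \ref{improve}}
Lemma \ref{avalanche} applies. We first extend its conclusion to $|\xi|\le L$, uniformly in $L$. Let $0<\ell\le L$ and $G=Z_\ell'-Z_\ell$. By (\ref{virial}), $G$ is a nondecreasing function plus a convergent one. So it has a limit $G_\infty$, which is finite because $Z_\ell$ is bounded. Boundedness also gives
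\[
Z_\ell(s)=-\int_s^\infty\exp(s-s')G(s')\,ds' .
\]
Hence $-G_\infty=\lim Z_\ell\ge m\ell$, and
\[
\int_2^\infty\exp(2-s)\big(G_\infty-G(s)\big)ds=G_\infty+Z_\ell(2)\le-m\ell+\Big(m+\frac1L\Big)\ell\le1 .
\]
For $s\ge2$, (\ref{virial}) gives $G_\infty-G(s)\ge\int_s^\infty(P(s',\ell)+P(s',-\ell))\,ds'-2F_0$. Consequently $\int_3^\infty(P(s,\ell)+P(s,-\ell))\,ds\le2+4F_0$, and
\[
\int_3^\infty\!\!\int_{|\xi|\le L}P\,d\xi ds\le(2+4F_0)L .
\]

Apply Lemma \ref{escape} with $L/2$ in place of $R$ and $s_1=3$. Let $s_2\to\infty$ along a sequence on which $\int_{|\xi|\le L}P\,d\xi\to0$. By H\"older's inequality the term at $s_2$ tends to zero, so
\begin{equation}\label{small}
\int_3^\infty\!\!\int_{|\xi|\le1}\Big(\pr{V^{p-1}A}+[|a|^p]\Big)d\xi ds\le C_mL^{p-1}.
\end{equation}

Take a smooth $\phi(\xi,w)$ with $0\le\phi\le\one_{B_\eta}$ and $\phi=1$ near the origin. Then $|a\partial_\xi\phi+a\partial_a\phi|\le C_\eta|a|^p$, and $|\K\phi|\le C_\eta V^{p-1}A$ by Lemma \ref{aux}(iii). By (\ref{test}) and (\ref{small}), the total variation of $\int\phi g(s)$ on $[3,\infty)$ is at most $C_\eta C_mL^{p-1}$. This is at most $\mu$ for large $L$. The limit of $\int\phi g(s)$ is at least $m$, and the lemma follows. \qed

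\section{Proof of the main theorem.}

Two more lemmas are needed. The first provides the hypotheses of Lemma \ref{improve} near an atom. The second bounds the momentum flux from below. In both, $g$ is given by (\ref{ss}).

\begin{lemma}\label{isol}
Suppose that $f_T$ has an atom of mass $m>0$ at $(x,v)=(0,0)$. Then
\[
\liminf_{s\to\infty}\int_{B_\delta}g(s)\ge m\quad\text{for all }\delta>0,\qquad\lim_{\delta\to0}\,\limsup_{s\to\infty}\int_{|\xi|\le\delta}\rho(s,\xi)\,d\xi\le m .
\]
\end{lemma}

\proofof{Lemma \ref{isol}}
Let $f_T^0=f_T(\{0\}\times\cdot)$ and $\phi\in C_c^\infty(\R\times\R^3)$. For small $\tau$ and $T-\tau\le t\le T$, consider the test function
\[
\phi\Big(\frac{x+(T-t)v_1}\tau,v\Big).
\]
It is supported near $x=0$ and constant along characteristics, and its second $v$-derivatives are bounded uniformly in $\tau$. By (\ref{cubic}) and (\ref{taylor}),
\[
\lim_{\tau\to0}\int\phi\Big(\frac x\tau+v_1,v\Big)f(T-\tau)\,dxdv=\lim_{\tau\to0}\int\phi\Big(\frac x\tau,v\Big)df_T=\int\phi(0,v)\,df_T^0 .
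\]
So $g(s)$ converges vaguely to the image of $f_T^0$ under $v\mapsto(\xi,a,w_\perp)=(-v_1,0,v_\perp)$. This gives the first assertion. The energy bound gives tightness in $w$ for $|\xi|\le1$, so the double limit in the second assertion is at most $f_T^0(\{v_1=0\})$.

Suppose that $f_T^0(\{v_1=0,\ |v_\perp|>\delta\})>b$ for some $\delta,b>0$. Then for all large $s$, $g(s)$ has mass at least $b$ in $\{|\xi|<1,\ r>\delta\}$. By (\ref{ring}) and the Cauchy--Schwarz inequality, $\int_{|\xi|\le1}\pr{|z|^3}\,d\xi\ge\delta^3b^2/2$ for these $s$. Since $gg_*\,d\xi ds=ff_*\,dxdt$, this contradicts (\ref{cubic}). Hence $f_T^0(\{v_1=0\})=m$. \qed

\begin{lemma}\label{lower}
There are $c,\alpha>0$, depending on $f$, such that $\int_s^\infty P(s',0)\,ds'\ge c\exp(-\alpha s)$ for all large $s$.
\end{lemma}

\proofof{Lemma \ref{lower}}
Here the constants depend on $f$. Let $h(t,x)=\int(3+|u|)f(t,x,u)\,du$, so that $\int_\T h\,dx\le C$. For small $\tau$ let
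\[
D_\tau=[T-2\tau,T-\tau]\times\{v;\ |v-2\ii|\le1\}.
\]
The function $f(T/2,\cdot,\cdot)$ is continuous and positive. So the exponential form gives, for $(t,v)\in D_\tau$,
\[
f(t,0,v)\ge c\exp(-\Theta(t,v)),\qquad\Theta(t,v)=\int_{T/2}^th(t',(t'-t)v_1)\,dt' .
\]
For fixed $t'$, average the integrand over $D_\tau$. If $t'\le T-3\tau$, then $t-t'\ge(T-t')/3$, and integration in $v_1$ bounds the average by $C/(T-t')$. If $t'>T-3\tau$, integration in $t$ bounds it by $C/\tau$. So the average of $\Theta$ is at most $C\log\frac1\tau$. By Jensen's inequality,
\[
\int_{T-2\tau}^T\int v_1^2f(t,0,v)\,dvdt\ge c\,\tau^{1+C}.
\]
Since $P(s,0)\,ds=\int v_1^2f(t,0,v)\,dv\,dt$, the lemma follows. \qed

\proofof{Theorem \ref{main}}
Let $m_*$ be given by (\ref{mstar}), and fix $e_0\in[e_1,1)$ with $64(m_*+1)^2\log\frac1{e_0}<1$. This is an absolute constant. Let $e_0\le e<1$. By Lemma \ref{local} it only remains to exclude $T<\infty$.

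If $T<\infty$, then by Lemma \ref{atom} the measure $f_T$ has an atom of mass $m\ge m_*$ at some point $(x_0,v_0)$. Since $f_T$ is finite and axially symmetric, $v_0=c_0\ii$ for some $c_0\in\R$. Replacing $f$ by the solution $f(t,x_0+x+(t-T)c_0,v+c_0\ii)$, we may assume that $(x_0,v_0)=(0,0)$.

Take $\mu,R,F_0$ from Lemma \ref{avalanche} and $c,\alpha$ from Lemma \ref{lower}. Set $\eta=\frac12\exp(-3\alpha)$, and take $L$ from Lemma \ref{improve}. By Lemma \ref{isol} we can choose first $\lambda_0>0$ and then $s_0$ such that
\[
\int_{|\xi|\le L\lambda_0}\rho(s,\xi)\,d\xi\le m+\frac1L,\qquad\int_{B_{\lambda_0}}g(s)\ge m-\mu\qquad\text{for }s\ge s_0 .
\]
For $i=0,1,2,\dots$ set
\[
g_i(s,\xi,w)=\lambda_i^4\,g(s_0+3i+s,\lambda_i\xi,\lambda_iw),\qquad\lambda_i=\lambda_0\eta^i .
\]
Every $g_i$ satisfies the second condition in (\ref{hyp2}), and by Lemma \ref{isol} also the condition at $s=\infty$ in Lemma \ref{improve}. The first condition in (\ref{hyp2}) holds for $g_0$. If it holds for $g_i$, then Lemma \ref{improve} gives it for $g_{i+1}$. So Lemma \ref{avalanche} applies to every $g_i$.

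The momentum flux of $g_i$ at $\xi=0$ is $\lambda_i^{-1}P(s_0+3i+s,0)$. With Lemma \ref{lower} this gives, for large $i$,
\[
c\exp\big(-\alpha(s_0+3i+2)\big)\le\int_{s_0+3i+2}^\infty P(s,0)\,ds\le F_0\lambda_0\,2^{-i}\exp(-3\alpha i).
\]
This fails as $i\to\infty$. Hence $T=\infty$. \qed

\end{document}
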